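\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}\newcommand{\fz}{\mathfrak z}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fG}{\mathfrak G}
\newcommand{\fK}{\mathfrak K}\newcommand{\fL}{\mathfrak L}\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}\newcommand{\fS}{\mathfrak S}\newcommand{\fU}{\mathfrak U}
\newcommand{\cO}{\mathcal O}\newcommand{\ot}{\otimes}\newcommand{\add}{\dotplus}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\im}{im}
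\DeclareMathOperator{\CYB}{CYB}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Classification of Lie bialgebra structures\\ on Kac--Moody algebras and loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abedin and Maximov classified the classical twists of the standard Lie bialgebra structure on a loop algebra. We extend their theorem from affine type to all indecomposable symmetrizable types, and then drop the assumption that the cobracket is a twist of the standard one. On an indecomposable Kac--Moody algebra, every Lie bialgebra structure is, up to central terms and automorphisms, triangular or a multiple of one given by a Belavin--Drinfeld quadruple. The same alternative holds for loop algebras of twisted affine type. On $\g[z,z^{-1}]$ it fails, and we determine the additional families. The proof rests on a computation of first cohomology and on a conjugacy theorem for coisotropic subalgebras, obtained from the semi-infinite wedge representation.
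\end{abstract}

\section{Introduction}

A Lie bialgebra is a Lie algebra $L$ with a $1$-cocycle $\delta\colon L\to\wedge^2L$ whose transpose is a Lie bracket. Such structures are the first-order data of quantum groups \cite{Dr}. For a finite-dimensional simple complex Lie algebra they are described by the theorem of Belavin and Drinfeld \cite{BD2}. Either $\delta$ is \emph{triangular}, i.e.\ the coboundary $dt$ of a skew-symmetric solution of the classical Yang--Baxter equation (CYBE), or it is isomorphic to a non-zero multiple of a structure $\delta_Q$. The latter is the twist of the standard structure $\delta_0$ attached to a Belavin--Drinfeld (BD) quadruple $Q=(\Gamma_1,\Gamma_2,\gamma,t_\h)$.

This paper treats the infinite-dimensional case. Let $A$ be an indecomposable generalized Cartan matrix which is not of finite type. Let $\fK=\fK(A)$ be its Kac--Moody algebra over $\CC$, let $\fc$ be the center, and put
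\[ \fK'=[\fK,\fK],\qquad \fL=\fK'/\fc . \]
If $A$ is symmetrizable, both $\fK$ and $\fL$ carry a standard structure $\delta_0$. If $A$ is affine, $\fL$ is a loop algebra over a simple Lie algebra $\g$. Cobrackets always take values in the algebraic tensor square.

For affine $A$, Abedin and Maximov \cite{AM} proved that every classical twist of $\delta_0$ on $\fL$ is equivalent to one given by a BD quadruple. Their proof combines the classification of trigonometric $r$-matrices \cite{BD1} with the sheaves on the nodal cubic constructed in \cite{AB}. They regard the theorem as a step towards classifying all Lie bialgebra structures on $\fL$. The corresponding problem was solved for $\g[z]$ by Montaner, Stolin and Zelmanov \cite{MSZ}, and for $\g[\![z]\!]$ by Abedin, Maximov, Stolin and Zelmanov \cite{AMSZ}. For general symmetrizable $A$, Etingof and Schiffmann \cite{ES} construct dynamical $r$-matrices from BD data, but we know of no classification of twists beyond affine type. Our first result supplies one.

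\begin{maintheorem}\label{A}
Let $A$ be symmetrizable and let $\fG$ be $\fK$ or $\fL$. For every classical twist $t$ of $\delta_0$ on $\fG$, an inner automorphism carries $\delta_0+dt$ to $\delta_Q$, where $Q$ is a BD quadruple with $\Gamma_1,\Gamma_2$ of finite type. Two structures $\delta_Q$ and $\delta_{Q'}$ are isomorphic if and only if a diagram automorphism carries $Q$ to $Q'$.
\end{maintheorem}

Next we allow arbitrary cobrackets. A \emph{central term} is a linear map $\zeta\colon\fK\to\wedge^2\fc$ vanishing on $\fK'$. The simple roots are denoted by $\alpha_i$.

\begin{maintheorem}\label{B}
Let $A$ be symmetrizable or not. Up to inner automorphisms, the Lie bialgebra structures on $\fK$ form the following two disjoint families, where $\zeta$ is a central term:
\begin{enumerate}
\item $dt+\zeta$, where $t\in\wedge^2\fK$ and $\CYB(t)-\Alt((\zeta\ot1)t)\in\wedge^3\fc$;
\item $c\delta_Q+\zeta$, where $c\in\CC^*$, $Q$ is a BD quadruple and $(\zeta\ot\alpha_i)t_\h=0$ for all $i$.
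\end{enumerate}
The second family exists only for symmetrizable $A$.
\end{maintheorem}

Isomorphisms within the second family are determined in Proposition \ref{iso}. If $A$ has corank at most one, for instance if it is affine or invertible, then $\wedge^2\fc=0$. The Belavin--Drinfeld theorem then holds for $\fK$ without any change.

Finally we solve the problem raised in \cite{AM}. A \emph{regular equivalence} of $\g[z,z^{-1}]$ is a $\CC[z,z^{-1}]$-linear automorphism, and $C$ is the Casimir tensor of $\g$. A vertex of the extended Dynkin diagram is \emph{special} if it has coefficient $1$ in the minimal positive imaginary root.

\begin{maintheorem}\label{C}
Let $A$ be symmetrizable.
\begin{enumerate}
\item If $A$ is indefinite or of twisted affine type, every Lie bialgebra structure on $\fL$ is triangular or isomorphic to some $c\delta_Q$ with $c\in\CC^*$.
\item The Lie bialgebra structures on $\fL=\g[z,z^{-1}]$ correspond bijectively, by $r\mapsto dr$, to the skew-symmetric solutions of CYBE of the form
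\[ r(x,y)=\frac{\lambda(y)\,C}{x-y}+t(x,y),\qquad t\in\fL\ot\fL,\quad \lambda\in\CC[y],\quad \deg\lambda\le2 . \]
Fix the vector field $\xi=\lambda(z)\partial_z$ on $\PP^1$.
\begin{enumerate}
\item If $\xi=0$, the structures are the triangular ones.
\item If $\xi$ has two distinct zeros $p_1,p_2$, consider the data consisting of a BD quadruple $Q$ and, for each $k\in\{1,2\}$ with $p_k\in\CC^*$, a special vertex $i_k\notin\Gamma_k$. The regular equivalence classes are in bijection with the orbits of such data under diagram automorphisms.
\item If $\xi$ has a double zero $p$, the regular equivalence classes are in bijection with the polynomial equivalence classes of rational $r$-matrices if $p\in\{0,\infty\}$, and of quasi-rational $r$-matrices if $p\in\CC^*$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

Here rational and quasi-rational $r$-matrices \cite{St,SY} are the skew-symmetric solutions of CYBE which differ by a polynomial from $C/(x-y)$ and $xyC/(x-y)$ respectively. Polynomial equivalences are the $\CC[z]$-linear automorphisms of $\g[z]$. The twists considered in \cite{AM} form the case $\xi=z\partial_z$. We do not list the structures in the first family of Theorem \ref{B}, the triangular structures, or the (quasi-)rational $r$-matrices. No general list of triangular structures is available even in finite type. For the structure theory of (quasi-)rational $r$-matrices see \cite{St,SY}.

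Several methods below are borrowed. The use of generalized eigenspaces and of the Cayley transform is due to Belavin and Drinfeld \cite{BD1,BD2}, and the use of orders to Stolin \cite{St}. The bound $\deg\lambda\le2$ has a counterpart for $\g[z]$ in \cite{MSZ}. Our two main new tools are the following.
\begin{itemize}
\item The space $H^1(\fL,\fL\ot\fL)$ is isomorphic to the centroid of $\fL$ (Theorem \ref{cocycles}).
\item Coisotropic subalgebras commensurable with a Borel subalgebra are conjugate to standard ones (Proposition \ref{coisotropic}). In finite type this belongs to the theory of Karolinsky \cite{Ka} and Delorme \cite{De}. Bounded coisotropic subalgebras of loop algebras were studied in \cite{AB}.
\end{itemize}

\section{Preliminaries}

\subsection{Lie bialgebras and twisting}

We write $x\cdot t$ for the adjoint action on tensors, $dt(x)=x\cdot t$ and $a\wedge b=a\ot b-b\ot a$. The operator $\Alt$ is the sum of the three cyclic permutations, and $\CYB(t)=[t^{12},t^{13}]+[t^{12},t^{23}]+[t^{13},t^{23}]$. A skew-symmetric cocycle $\delta$ is a Lie bialgebra structure if $\Alt((\delta\ot1)\delta)=0$. For skew-symmetric $t$ one has \cite[Lemma 2.1.3]{CP}
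\begin{equation}\label{jacobi}
\Alt((dt\ot1)dt(x))=-x\cdot\CYB(t).
\end{equation}
More generally, if $\delta$ is a Lie bialgebra structure, then $\delta+dt$ is one if and only if the alternating tensor
\begin{equation}\label{twist}
\CYB(t)-\Alt((\delta\ot1)t)
\end{equation}
is invariant \cite[Proposition 2.3]{AB}. If this tensor vanishes, $t$ is a \emph{classical twist} of $\delta$. An automorphism $\phi$ carries $\delta$ to $\phi_*\delta=(\phi\ot\phi)\delta\phi^{-1}$.

A subspace $V$ of a quadratic space is \emph{isotropic}, \emph{coisotropic} or \emph{Lagrangian} if $V\subseteq V^\perp$, $V\supseteq V^\perp$ or $V=V^\perp$ respectively. The sign $\add$ denotes a direct sum of vector spaces.

\subsection{Kac--Moody algebras}

Our reference is \cite{Kac}. Unless the contrary is stated, $A=(a_{ij})_{i,j\in I}$ is symmetrizable. The letter $\fG$ stands for $\fK$ or $\fL$, and $Z$ for its center, which is $\fc$ or $0$. The algebra $\fG=\fN_-\add\h\add\fN_+$ is graded by the root lattice, and \emph{degree} refers to this grading. We write $\fG_k$ for the part of height $k$, and use $\fG_{\ge k}$ and similar symbols in the obvious sense.

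We scale the generators $e_i,f_i$ so that $h_i=[e_i,f_i]$ satisfies $\alpha_j(h_i)=d_ia_{ij}$, where the $d_i$ are positive rationals making $(d_ia_{ij})$ symmetric. For non-symmetrizable $A$ we take $d_i=1$. In the Cartan subalgebra of $\fK$ we fix elements $\varpi_j$ dual to the $\alpha_i$. Recall that $\fc=\bigcap_i\ker\alpha_i$ has dimension equal to the corank of $A$.

\begin{lemma}\label{invariants}
Let $A$ be symmetrizable or not. Every graded ideal of $\fG$ lies in $Z$ or contains $[\fG,\fG]$. A tensor in $\fG^{\ot k}$ annihilated by $\fN_+$, or by $\fN_-$, lies in $Z^{\ot k}$.
\end{lemma}
\begin{proof}
Graded ideals of $\fL$ lift to ideals of $\fK$, so the first claim is \cite[Proposition 1.7]{Kac}. If $x$ is homogeneous and $[\fN_+,x]\subseteq Z$, then $\mathrm U(\fN_-)x+Z$ is a graded ideal whose heights are bounded above. Hence $x\in Z$. Since $\fN_+$ acts nilpotently on each finite-dimensional $\fN_+$-submodule of $\fG$, all such submodules lie in $Z$. The contractions of an $\fN_+$-invariant tensor in all factors but one form such a submodule. The case of $\fN_-$ is symmetric.
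\end{proof}

Let $B$ be a non-degenerate invariant symmetric form on $\fK$ with $B(e_i,f_i)=1$ and $B(h_i,-)|_\h=\alpha_i$. Then $\fc^\perp=\fK'$, so $B$ induces such a form on $\fL$. For $\Gamma\subseteq I$ let $\fS^\Gamma$ be the subalgebra generated by the $e_i,f_i$ with $i\in\Gamma$. We say that $\Gamma$ is \emph{of finite type} if $\fS^\Gamma$ is finite-dimensional, and hence semisimple. Put
\[ \fB_\pm=\h\add\fN_\pm,\qquad \fN_\pm^\Gamma=\fN_\pm\cap\fS^\Gamma,\qquad \p^\Gamma_\pm=\fB_\pm\add\fN_\mp^\Gamma,\qquad \fU_\pm^\Gamma=(\p_\pm^\Gamma)^\perp . \]
Then $\fN_+=\fN_+^\Gamma\add\fU_+^\Gamma$, and $\fU_+^\Gamma$ is the ideal of $\fN_+$ generated by the $e_j$ with $j\notin\Gamma$. By the Chevalley involution, every statement about the sign $+$ has a counterpart for the sign $-$. The next lemma is a variant of results in \cite[Lemma 1.5]{KW} and \cite[Section 4.1]{AM}.

\begin{lemma}\label{standard}
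Let $\fa\supseteq\fN_+$ be a subalgebra such that $\fk=\fa\cap\h$ is coisotropic in $\h$, and put $\Gamma=\{i\mid f_i\in\fa\}$. Then
\begin{equation}\label{stdform}
\fa=\fN_+\add\fk\add\fN_-^\Gamma\qquad\text{and}\qquad [\fa,\fa^\perp]\supseteq\fU_+^\Gamma .
\end{equation}
If $\Gamma$ is of finite type, then $\fa/\fa^\perp$ is reductive with derived algebra $\fS^\Gamma$.
\end{lemma}
\begin{proof}
The vectors $h_i$ and $h_i-h_j$, $i\ne j$, are not isotropic, so they are not orthogonal to $\fk$. Thus the restrictions $\alpha_i|_\fk$ are non-zero and pairwise distinct.

Suppose $\fa\not\subseteq\p_+^\Gamma$. Applying the $\ad e_i$ repeatedly, we find $x\in\fa\setminus\p_+^\Gamma$ with $[\fN_+,x]\subseteq\p_+^\Gamma$. Then $x$ is orthogonal to $[\fN_+,\fU^\Gamma_+]=\fU_+^\Gamma\cap\fG_{\ge2}$. After subtracting an element of $\fN_++\fN_-^\Gamma\subseteq\fa$ we therefore have $x\in\h+\sum_{j\notin\Gamma}\CC f_j$. Decomposing $x$ under $\fk$ gives $f_j\in\fa$ for some $j\notin\Gamma$, a contradiction.

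This proves the formula for $\fa$. It gives $\fa^\perp=\fU_+^\Gamma\add(\fk^\perp\cap\h)$ and hence the last claim. Finally, $[\fa,\fa^\perp]$ is $\fN_+$-stable and contains $[\fk,e_j]=\CC e_j$ for $j\notin\Gamma$.
\end{proof}

Let $G$ be the Kac--Moody group generated by $\exp(\CC e_i)$ and $\exp(\CC f_i)$. It acts on $\fG$ and on all integrable $\fK$-modules. The torus $T$ of characters of the root lattice acts on $\fG$ through the grading. The automorphisms $g\tau$ with $g\in G$, $\tau\in T$ are called \emph{inner}; they preserve $B$. The Casimir tensor $\Omega$ of $(\fK,B)$ acts on a tensor product of two modules from the category $\cO$, and commutes there with $\fK$.

\begin{theorem}[Peterson--Kac \cite{PK}]\label{PK}\leavevmode
\begin{enumerate}
\item (Birkhoff decomposition.) For $g,g'\in G$, the pair $(g\fB_+,g'\fB_-)$ is $G$-conjugate to $(\mathsf w\fB_+,\fB_-)$ for some element $\mathsf w$ of the Weyl group.
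\item Let $L(\Lambda)$ be an integrable simple module with highest weight vector $v_\Lambda$. A non-zero $v\in L(\Lambda)$ lies in $G\cdot\CC^*v_\Lambda$ if and only if $\Omega(v\ot v)=B(\Lambda,\Lambda)\,v\ot v$.
\end{enumerate}
\end{theorem}

\subsection{Loop algebras}

For affine $A$ there are a simple Lie algebra $\g$ and a diagram automorphism $\nu$ of $\g$, of order $m\in\{1,2,3\}$, such that
\[ \fL\cong\fL^\nu=\{f\in\g[z,z^{-1}]\mid f(e^{2\pi i/m}z)=\nu f(z)\}. \]
The type is \emph{twisted} if $m>1$. The loop algebra of any finite order automorphism is identified with one of these by regrading \cite[Section 2.2]{AM}. Put $u=z^m$ and $O=\CC[u,u^{-1}]$. Then $\fL$ is a Lie algebra over $O$, free of finite rank, with all fibers isomorphic to $\g$. Its $O$-linear automorphisms are the \emph{regular equivalences}. We take $B$ to be the constant term of the $O$-valued Killing form $\kappa$. If $m=1$, the degree of $z$ is the minimal positive imaginary root $\sum n_i\alpha_i$.

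\begin{theorem}[\cite{Pi}; see also \cite{Ab}]\label{forms}
Consider a Lie algebra which is free of finite rank over $\CC[u]$ or over $O$ and has all fibers isomorphic to $\g$. In the first case it is isomorphic over $\CC[u]$ to $\g[u]$. In the second it is isomorphic over $O$ to some $\fL^\nu$.
\end{theorem}

Let $K=\CC(u)$. We note that
\begin{equation}\label{split}
\fL^\nu\ot_OK\cong\g\ot K\ \text{ over }K\quad\Longrightarrow\quad \nu=\mathrm{id}.
\end{equation}
Indeed, such an isomorphism is a rational map $\varphi$ from the $z$-line to $\Aut(\g)$ with $\varphi(e^{2\pi i/m}z)=\nu\varphi(z)$. Its domain is connected, so $\nu$ lies in the identity component and is trivial.

The \emph{centroid} of $\fL$ is the algebra of operators commuting with $\ad\fL$. We recall its standard description.

\begin{lemma}\label{centroid}
The centroid of $\fL$ is $O$ in affine type and $\CC$ in indefinite type.
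\end{lemma}
\begin{proof}
The centroid is commutative because $\fL$ is perfect. In affine type each of its elements $\chi$ is therefore $O$-linear and scalar on every fiber, so $\chi=\operatorname{tr}_O(\chi)/\dim\g\in O$.

In indefinite type we may assume that $\chi\neq0$ is homogeneous of some degree $\eta$, as $\fL$ is finitely generated. By Lemma \ref{invariants} it is injective. The vector $\chi(h_i)\ne0$ has degree $\eta$ and commutes with $\h$. So the coefficients of $\eta$ have one sign and form a null vector of $A$, whence $\eta=0$ by \cite[Theorem 4.3]{Kac}. Now $\chi(e_i)=ce_i$ for some $c$. The operator $\chi-c$ is not injective, so it is zero.
\end{proof}

\section{The standard Lie bialgebra structure and other cocycles}

The standard structure on $\fG$ is defined by $\delta_0(\h)=0$, $\delta_0(e_i)=\frac12h_i\wedge e_i$ and $\delta_0(f_i)=\frac12h_i\wedge f_i$; see \cite{Dr}.

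\subsection{Twists and Lagrangian subalgebras}\label{operators}

We use the operator form of CYBE \cite{STS}, as in \cite[Section 3.2]{AM}. Put $\Psi(a\ot b)=B(b,-)a$, so that $\Psi(x\cdot t)=[\ad x,\Psi(t)]$. Let $C_\h$ be the Casimir tensor of $\h$ and let $\pi_\h,\pi_-$ be the projections onto $\h,\fN_-$. Let $r_0$ be the formal sum of $C_\h/2$ and the canonical element of the pairing between $\fN_-$ and $\fN_+$, so that
\[ R_0:=\Psi(r_0)=\pi_\h/2+\pi_- . \]
A check on generators gives $\Psi(\delta_0(x))=[\ad x,R_0]$, that is, $\delta_0=dr_0$. For $t\in\wedge^2\fG$ put
\[ R=R_t=R_0+\Psi(t),\qquad W_t=\{((R-1)x,Rx)\mid x\in\fG\}=\{(a,b)\mid R(b-a)=b\}. \]
We have $R+R^*=1$. Hence $W_t$ is Lagrangian in $\fG\times\fG$ for the form $B\oplus(-B)$. For large $N$, the operator $R$ is $0$ on $\fG_{\ge N}$, is $1$ on $\fG_{\le -N}$, and preserves $\bigoplus_{|k|<N}\fG_k$. Write $[x,y]_R=[Rx,y]+[x,Ry]-[x,y]$.

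\begin{lemma}\label{RB}
Contracting the last two factors of $\CYB(t)-\Alt((\delta_0\ot1)t)$ with $B(x,-)\ot B(y,-)$ gives $[Rx,Ry]-R[x,y]_R$. This vector vanishes if and only if
\begin{equation}\label{hom}
\big[((R-1)x,Rx),\,((R-1)y,Ry)\big]=\big((R-1)[x,y]_R,\,R[x,y]_R\big).
\end{equation}
In particular, $t$ is a classical twist of $\delta_0$ if and only if $W_t$ is a subalgebra.
\end{lemma}
\begin{proof}
The three terms of $\CYB(r_0+t)$ contract to $[Rx,Ry]$, $R[Ry,x]$ and $R[R^*x,y]$; only finite sums occur. Their sum is $[Rx,Ry]-R[x,y]_R$. The left side of \eqref{hom} equals $([Rx,Ry]-[x,y]_R,[Rx,Ry])$, which gives the stated equivalence. For $t=0$ the space $W_0=(\fN_+\times\fN_-)\add\{(-h,h)\mid h\in\h\}$ is a subalgebra, so $\CYB(r_0)=0$. The mixed terms of $\CYB(r_0+t)$ add up to $-\Alt((dr_0\ot1)t)$.
\end{proof}

Inner automorphisms permute the operators $R_t$ by conjugation. Indeed, $T$ commutes with $R_0$. For $x\in\CC e_i\cup\CC f_i$, conjugation by $e^{\ad x}$ adds to $R_0$ the image under $\Psi$ of the finite sum $\sum_{k\ge1}x^{k-1}\cdot\delta_0(x)/k!$.

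Let $\Gamma_1,\Gamma_2$ be of finite type and let $\theta\colon\fS^{\Gamma_1}\to\fS^{\Gamma_2}$ be an isometric isomorphism. Define
\[ E_\theta=(\fU_+^{\Gamma_1}\times\fU_-^{\Gamma_2})\add\{(x,\theta x)\mid x\in\fS^{\Gamma_1}\}. \]

\begin{lemma}\label{E}
Every isotropic subspace $W\subseteq\fG\times\fG$ containing $E_\theta$ is a subalgebra.
\end{lemma}
\begin{proof}
Let $\fz_k\subseteq\h$ be the common kernel of the $\alpha_i$ with $i\in\Gamma_k$. Then $E_\theta^\perp=E_\theta\add(\fz_1\times\fz_2)$, so $[W,W]\subseteq[E_\theta^\perp,E_\theta^\perp]\subseteq E_\theta\subseteq W$.
\end{proof}

\subsection{Classification of cocycles}

\begin{theorem}\label{cocycles}\leavevmode
\begin{enumerate}
\item Every cocycle $\fL\to\fL\ot\fL$ equals $(\chi\ot1)\delta_0+dt$ for a unique $\chi$ in the centroid and a unique $t\in\fL\ot\fL$.
\item Let $A$ be symmetrizable or not. Every cocycle $\fK\to\fK\ot\fK$ equals $c\delta_0+dt+\zeta$ with $c\in\CC$, $t\in\fK\ot\fK$ and $\zeta\in\Hom(\fK/\fK',\fc\ot\fc)$. The first term is absent if $A$ is not symmetrizable. Otherwise $c$ is unique.
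\end{enumerate}
\end{theorem}

Since $\fG$ is finitely generated, a cocycle is a finite sum of homogeneous ones. If $\delta$ has degree $\eta$, the cocycle identity gives $\eta(h)\delta(x)=x\cdot\delta(h)$ for $h\in\h$. So $\delta$ is a coboundary unless $\eta|_\h=0$. Assume from now on that $\eta|_\h=0$, which for $\fK$ means $\eta=0$. Then $\delta(\h)\subseteq Z\ot Z$ by Lemma \ref{invariants}. The following lemma and its mirror image for the first tensor factor do not use $B$.

\begin{lemma}\label{reduction}
Suppose $\delta(e_i)\in\fG\ot\fG_{\ge k}$ for all $i$. If $\fG=\fK$, suppose also $k\le0$. Then $\delta(f_j)\in\fG\ot\fG_{\ge k-1}$ for all $j$, and there is $t\in\fG\ot\fG_k$ of degree $\eta$ with $(\delta-dt)(e_i)\in\fG\ot\fG_{\ge k+1}$ for all $i$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{ef}
e_i\cdot\delta(f_j)-f_j\cdot\delta(e_i)=\delta([e_i,f_j])\in Z\ot Z\subseteq\fG\ot\fG_{\ge k}.
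\end{equation}
Suppose the lowest non-zero component $y\in\fG\ot\fG_l$ of $\delta(f_j)$ has $l<k-1$. Then $(\ad e_i\ot1)y=0$ for all $i$, so $y\in Z\ot\fG_l$. This is impossible for $\fL$, where $Z=0$. It is impossible for $\fK$ because $y$ has total height $-1$ and $l\le-2$. This proves the first claim.

Let $x_i\in\fG\ot\fG_k$ and $y_j\in\fG\ot\fG_{k-1}$ be the components of $\delta(e_i)$ and $\delta(f_j)$. We need $t$ with $(\ad e_i\ot1)t=x_i$ for all $i$. If $\fG=\fK$ and $k=0$, then $x_i=e_i\ot a_i$ with $a_i\in\h$, and we take $t=-\sum\varpi_i\ot a_i$. In the other cases the maps $\ad f_j$ have no common kernel on $\fG_k$, by Lemma \ref{invariants}. Choose linear maps $\ell_j\colon\fG_{k-1}\to\fG_k$ with $\sum\ell_j\circ\ad f_j=\mathrm{id}$. By \eqref{ef} we have $(\ad e_i\ot1)y_j=(1\ot\ad f_j)x_i$. Hence the degree $\eta$ part of $\sum(1\ot\ell_j)y_j$ is a suitable $t$.
\end{proof}

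\begin{proof}[Proof of Theorem \ref{cocycles}]
\emph{1.} Iterating Lemma \ref{reduction} produces a formal series $r_+$ of degree $\eta$, with heights in the second factor bounded below, such that $\delta=dr_+$ on the generators and hence on $\fL$. The mirror image produces a series $r_-$ with $\delta=dr_-$ and heights in the first factor bounded below. For large $N$, the operator $\Psi(r_+)$ vanishes on $\fL_{\ge N}$ and $\Psi(r_-)$ vanishes on $\fL_{\le-N}$. The difference $\chi=\Psi(r_+)-\Psi(r_-)$ commutes with $\ad\fL$. The operator $\Psi(r_+)-\chi R_0$ vanishes on both $\fL_{\ge N}$ and $\fL_{\le -N}$, so it equals $\Psi(t)$ with $t\in\fL\ot\fL$. Thus $\delta=(\chi\ot1)\delta_0+dt$.

If this cocycle is zero, the kernel of $\chi R_0+\Psi(t)$ contains the ideal generated by $\fL_{\ge N}$, which is $\fL$. Then $\chi$ vanishes on $\fL_{\le-N}$, so $\chi=0$ and $t=0$.

\emph{2.} Apply the mirror image of Lemma \ref{reduction} for $k<0$, and then the lemma itself for $k\le0$. The corrections in the second round lie in $\fK_{-k}\ot\fK_k$, so they do not spoil the first round. We arrive at $\delta(e_i)\in\fK_{\ge0}\ot\fK_{\ge1}$ and $\delta(f_j)\in\fK_{\ge-1}\ot\fK_{\ge-1}$. This means
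\[ \delta(e_i)=a_i\ot e_i,\qquad \delta(f_j)=b_j\ot f_j+f_j\ot b_j',\qquad a_i,b_j,b'_j\in\h . \]
The components of \eqref{ef} now read
\[ \alpha_i(b_j)=0,\qquad \alpha_i(b'_j)+\alpha_j(a_i)=0,\qquad (a_i+b_i)\ot h_i+h_i\ot b'_i\in\fc\ot\fc . \]
The first relation says $b_j\in\fc$. Since $h_i\notin\fc$, the tensor in the third is zero, so $a_i+b_i=c_ih_i=-b_i'$ with $c_i\in\CC$. The second becomes $c_i\alpha_j(h_i)=c_j\alpha_i(h_j)$. As $A$ is indecomposable, either all $c_i$ vanish, or $A$ is symmetrizable and all $c_i$ coincide. Let $c$ be their common value.

After subtracting $d(\sum b_j\ot\varpi_j)$, the cocycle sends $e_i\mapsto ch_i\ot e_i$ and $f_i\mapsto-cf_i\ot h_i$. If $c\neq0$, these are the values of $c(\delta_0-dC_\h/2)$, which we subtract as well. What remains vanishes on $\fK'$ and has values in $\fc\ot\fc$.

Finally, if $c\delta_0+dt+\zeta=0$, then $cR_0+\Psi(t)$ commutes with $\ad\fK'$ and vanishes on $\fK_{\ge N}$. So it vanishes on $\fK'$, and $c=0$.
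\end{proof}

\section{The main classification theorem and its consequences}

A \emph{BD quadruple} $Q=(\Gamma_1,\Gamma_2,\gamma,t_\h)$ for $\fG$ consists of subsets $\Gamma_1,\Gamma_2\subseteq I$ of finite type, a bijection $\gamma\colon\Gamma_1\to\Gamma_2$ and a tensor $t_\h\in\wedge^2\h$, such that for all $i,j\in\Gamma_1$:
\begin{enumerate}
\item $B(h_{\gamma(i)},h_{\gamma(j)})=B(h_i,h_j)$;
\item $\gamma^k(i)\notin\Gamma_1$ for some $k\geq1$;
\item $(\alpha_{\gamma(i)}\ot1+1\ot\alpha_i)(t_\h+C_\h/2)=0$.
\end{enumerate}
In affine type the subsets of finite type are the proper subsets, so for loop algebras this is the definition of \cite{BD1,AM}. By condition 1, the rule $e_i\mapsto e_{\gamma(i)}$, $f_i\mapsto f_{\gamma(i)}$ defines an isometric isomorphism $\theta_\gamma\colon\fS^{\Gamma_1}\to\fS^{\Gamma_2}$. Let $\theta_+$ be the operator on $\fN_+$ equal to $\theta_\gamma$ on $\fN_+^{\Gamma_1}$ and to $0$ on $\fU_+^{\Gamma_1}$. It is nilpotent by condition 2. Choose root vectors of $\fS^{\Gamma_1}$ with $B(b_\alpha,b_{-\alpha})=1$ and, summing over its positive roots, put
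\begin{equation}\label{tQ}
t_Q=t_\h+\sum_{\alpha}\sum_{j\ge1}b_{-\alpha}\wedge\theta_+^j(b_\alpha),\qquad \delta_Q=\delta_0+dt_Q,\qquad R_Q=R_{t_Q}.
\end{equation}

\begin{lemma}\label{WQ}
Let $\gamma$ satisfy conditions 1 and 2, and let $t\in\wedge^2\fG$. Then $W_t\supseteq E_{\theta_\gamma}$ if and only if $t=t_Q$ for a BD quadruple $Q=(\Gamma_1,\Gamma_2,\gamma,t_\h)$. In particular, $t_Q$ is a classical twist.
\end{lemma}
\begin{proof}
Let $\theta_-$ be the operator on $\fN_-$ adjoint to $\theta_+$. The space $E_{\theta_\gamma}$ is spanned by the pairs $(x,\theta_+x)$, $(\theta_-y,y)$ and $(h_i,h_{\gamma(i)})$, where $x\in\fN_+$, $y\in\fN_-$, $i\in\Gamma_1$. So the inclusion means
\[ R_t|_{\fN_+}=-\sum_{j\ge1}\theta_+^j,\qquad R_t|_{\fN_-}=\sum_{j\ge0}\theta_-^j,\qquad R_t(h_{\gamma(i)}-h_i)=h_{\gamma(i)} . \]
By skew-symmetry, the first two equations say that $t$ has the form \eqref{tQ} with some $t_\h\in\wedge^2\h$. The third is then condition 3. The last claim follows from Lemmas \ref{E} and \ref{RB}.
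\end{proof}

\begin{theorem}[The main classification theorem]\label{main}
For every classical twist $t$ of $\delta_0$ on $\fG$ there are an inner automorphism $\phi$ and a BD quadruple $Q$ with $\phi R_t\phi^{-1}=R_Q$. In particular, $\phi_*(\delta_0+dt)=\delta_Q$.
\end{theorem}

The theorem is proved in Section \ref{proof}, together with the following statement.

\begin{proposition}\label{lagrangian}
Let $W\subseteq\fG\times\fG$ be a Lagrangian subalgebra containing $\fG_{\ge N}\times\fG_{\le-N}$ for some $N$. Then $[W,W]$ contains a $(G\times G)$-conjugate of some $E_\theta$.
\end{proposition}

\subsection{Isomorphisms}

A \emph{diagram automorphism} of $\fG$ is an automorphism $\vartheta$ which preserves $\h$ and satisfies $\vartheta e_i=e_{\vartheta(i)}$, $\vartheta f_i=f_{\vartheta(i)}$ for a permutation of $I$. For $\fL$ these are just the symmetries of the matrix $A$. Diagram automorphisms preserve $\delta_0$ and the restriction of $B$ to $[\fG,\fG]$. Hence $\vartheta_*\delta_Q=\delta_{\vartheta(Q)}$, where
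\[ \vartheta(Q)=(\vartheta\Gamma_1,\vartheta\Gamma_2,\vartheta\gamma\vartheta^{-1},(\vartheta\ot\vartheta)t_\h). \]
Adding an element of $\wedge^2Z$ to $t_\h$ does not change $\delta_Q$. When comparing quadruples, in particular in Theorem \ref{A}, we take $t_\h$ modulo $\wedge^2Z$.

\begin{proposition}\label{iso}
Let $c,c'\in\CC^*$ and let $\zeta,\zeta'$ be central terms, taken to be zero for $\fL$. Suppose an automorphism $\phi$ carries $c\delta_Q+\zeta$ to $c'\delta_{Q'}+\zeta'$. Then $c'=\pm c$. If $c'=c$, then $\phi=\vartheta\tau$, where $\tau\in T$ and $\vartheta$ is a diagram automorphism with $\vartheta(Q)=Q'$ and $\vartheta_*\zeta=\zeta'$.
\end{proposition}
\begin{proof}
Compose the cobrackets with the bracket $\fG\ot\fG\to\fG$. The bracket kills $\wedge^2Z$. It also kills $t_Q$, since a non-zero term $b_{-\alpha}\wedge\theta_+^j(b_\alpha)$ has height zero and, by condition 2, non-zero degree. So the composites are $2cD$ and $2c'D$, where $D$ is the derivation acting in degree $\sum k_i\alpha_i$ by $\sum k_id_i$. Thus $c\phi D=c'D\phi$. Comparing the non-zero eigenvalues of least modulus gives $c'=\pm c$.

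Let $c'=c$. Then $\phi$ commutes with $D$ and preserves $\h$ and $\fN_\pm$. It permutes the $\h$-weights of $\fN_+/[\fN_+,\fN_+]$, which are the pairwise distinct $\alpha_i$. So $\phi(e_i)$ has some $\h$-weight $\alpha_j$ and a non-zero $e_j$-component. Any other positive root $\beta$ with $\beta|_\h=\alpha_j|_\h$ involves $\alpha_j$, because $\beta(h_j)>0$, and so has $D$-eigenvalue greater than $d_j$. Hence $\phi(e_i)\in\CC e_j$ and $d_i=d_j$. Likewise $\phi(f_i)\in\CC f_j$. The relation $[[e_i,f_i],e_i]=2d_ie_i$ shows that the two scalars are inverse to each other. Thus $\phi=\vartheta\tau$, and $\phi$ preserves $\delta_0$.

It follows that $(\phi\ot\phi)t_Q-t_{Q'}$ is $\fN_+$-invariant, so it lies in $\wedge^2Z$. Since $\sum_{j\ge1}\theta_+^j$ determines $\theta_+$, we obtain $\vartheta(Q)=Q'$, and then $\zeta'=\phi_*\zeta=\vartheta_*\zeta$.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{main} and Proposition \ref{iso}. The sign of $c$ is not an invariant, because the Chevalley involution carries $\delta_0$ to $-\delta_0$.

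\begin{remark}\label{regular}
Let $\fL$ be a loop algebra. The group $G$ acts $O$-linearly. By Lemma \ref{centroid}, an automorphism preserving heights conjugates multiplication by $u$ into a scalar multiple of itself. The element of $T$ acting on $\fL_k$ by $a^k$ fixes every $\delta_Q$ and rescales $u$ by a positive power of $a$. Composing with such an element, we can make the automorphisms in both parts of Theorem \ref{A} regular equivalences. This recovers the main theorem of \cite{AM}.
\end{remark}

\subsection{All Lie bialgebra structures on $\fK$}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{cocycles} and skew-symmetrization, a skew-symmetric cocycle has the form $\delta=c\delta_0+\zeta+dt$, where $c$ is unique, $\zeta$ is a central term and $t\in\wedge^2\fK$. The cocycle $c\delta_0+\zeta$ is a Lie bialgebra structure, since it has values in $\wedge^2\fK'$ and $\zeta(\fK')=0=\delta_0(\fc)$. By \eqref{twist} and Lemma \ref{invariants}, $\delta$ is one if and only if
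\begin{equation}\label{central}
\CYB(t)-c\Alt((\delta_0\ot1)t)-\Alt((\zeta\ot1)t)\in\wedge^3\fc .
\end{equation}
For $c=0$ this gives the first family. Otherwise we rescale to $c=1$.

We claim that \eqref{central} forces $t$ to be a classical twist of $\delta_0$. By \eqref{central}, the tensor $\CYB(t)-\Alt((\delta_0\ot1)t)$ is a sum of terms with at least two central factors. Since $\fK'=\fc^\perp$, Lemma \ref{RB} shows that
\[ W'=\{((R_t-1)x,R_tx)\mid x\in\fK'\}\subseteq W_t \]
is a subalgebra. So is $W''=W'+\{(a,a)\mid a\in\fc\}$. A pair $(a,b)$ is orthogonal to $W''$ exactly when $b-a\in\fK'$ and $b-R_t(b-a)\in\fc$, that is, when it lies in $W''$. Thus Proposition \ref{lagrangian} applies to $W''$. As $[W'',W'']\subseteq W'$, the isotropic space $W_t$ contains a conjugate of some $E_\theta$. It is a subalgebra by Lemma \ref{E}, which proves the claim.

Inner automorphisms fix $\zeta$, so by Theorem \ref{main} we may assume $t=t_Q$. Then \eqref{central} says $\Alt((\zeta\ot1)t_\h)\in\wedge^3\fc$. An alternating tensor lies in $\wedge^3\fc$ if and only if it is killed by all $1\ot1\ot\alpha_i$. Here this gives $(\zeta\ot\alpha_i)t_\h=0$.
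\end{proof}

\subsection{All Lie bialgebra structures on $\fL$}

Write a Lie bialgebra structure on $\fL$ as $\delta=(\chi\ot1)\delta_0+dt$. Suppose $\chi=c$ is a scalar. Then $t$ is skew-symmetric by uniqueness. By \eqref{twist} and Lemma \ref{invariants}, either $c=0$ and $\delta$ is triangular, or $t/c$ is a classical twist and Theorem \ref{main} applies. By Lemma \ref{centroid} this proves Theorem \ref{C} in indefinite type.

For the rest of this section $A$ is affine. Put $\fA=\fL\ot_OK$, and let $C\in\fA\ot_K\fA$ be the Casimir tensor of $\kappa$. For $f\in K$ we write $f_k$ for multiplication by $f$ in the $k$-th factor of a tensor product over $\CC$. By an \emph{$r$-matrix} we mean a skew-symmetric solution of CYBE of the form
\[ r=\frac{s}{u_1-u_2},\qquad s\in\fA\ot\fA, \]
where the image of $s$ in $\fA\ot_K\fA$ is $\lambda C$ for some $\lambda\in K$. Its \emph{symbol} is the rational vector field $\xi=\lambda\partial_u$ on $\PP^1$.

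For a coordinate $w$ on $\PP^1$, i.e.\ a generator of $K$, put $s_w=(w_1-w_2)r$. If $w=(au+b)/(a'u+b')$ with $ab'-a'b=1$, then $s_w=s/((a'u_1+b')(a'u_2+b'))$. So $s_w$ is a symmetric tensor in $\fA\ot\fA$ with image $\xi(w)C$, and the definitions do not depend on the coordinate. Let $V_w$ be the smallest $\CC$-subspace of $\fA$ with $s_w\in V_w\ot V_w$. For $p\in\PP^1$ with local ring $\cO_p$, the module
\[ P_p(r)=\cO_pV_w \]
is the same for all coordinates $w$ which are finite at $p$.

\begin{lemma}\label{rmatrices}
The map $r\mapsto dr$ is a bijection from the $r$-matrices with $s\in\fL\ot\fL$ to the Lie bialgebra structures on $\fL$. The structure $(\chi\ot1)\delta_0+dt$ has symbol $\chi u\partial_u$.
\end{lemma}
\begin{proof}
The series $r_0$ is the expansion in $u_2/u_1$ of an $r$-matrix with $s\in\fL\ot\fL$ and symbol $u\partial_u$; see \cite[Section 3.1]{AM}. By Theorem \ref{cocycles}, a Lie bialgebra structure equals $dr$ with $r=\chi_1r_0+t$. The modules $\fL^{\ot k}$ have no non-zero invariants, and this persists after inverting the $u_i-u_j$. Hence $r$ is determined by $dr$ and is skew-symmetric. Identity \eqref{jacobi} holds for $r$ by the same computation, performed at three distinct points. So the co-Jacobi identity is equivalent to $\CYB(r)=0$.

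Conversely, let $r$ be an $r$-matrix with $s\in\fL\ot\fL$. For $x\in\fL$ the tensor $x\cdot s$ has zero image in $\fL\ot_O\fL$. It is thus divisible by $u_1-u_2$, so $dr$ has values in $\fL\ot\fL$.
\end{proof}

An \emph{order} at $p$ is an $\cO_p$-subalgebra $P\subseteq\fA$ which is a finitely generated module and spans $\fA$. Its Killing form has values in $\cO_p$, so $P\subseteq P^\#:=\{a\mid\kappa(a,P)\subseteq\cO_p\}$. We call $P$ \emph{unimodular} if $P=P^\#$. Unimodular orders are maximal, because $P\subseteq P'$ implies $P'\subseteq P'^\#\subseteq P^\#$.

\begin{lemma}\label{orders}
Let $r$ have symbol $\xi\ne0$ and let $p\in\PP^1$. Then $P_p(r)$ is an order and $\xi$ is regular at $p$. If $\xi(p)\ne0$, then $P_p(r)$ is unimodular.
\end{lemma}
\begin{proof}
Choose $w$ finite at $p$ and write $s=s_w$, $V=V_w$, $P=P_p(r)$. Since $\xi(w)C$ is non-degenerate, $V$ spans $\fA$. Clearing denominators in CYBE gives
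\[ (w_2-w_3)[s^{12},s^{13}]+(w_1-w_3)[s^{12},s^{23}]+(w_1-w_2)[s^{13},s^{23}]=0 . \]
The last two terms lie in $(V+wV)\ot\fA\ot\fA$. Multiplication by $w_2-w_3$ is injective on $(\fA/(V+wV))\ot\fA\ot\fA$, so $[s^{12},s^{13}]$ lies there too. Write $s=\sum v_k\ot v_k'$ with two bases of $V$. Then $[s^{12},s^{13}]=\sum[v_k,v_l]\ot v_k'\ot v_l'$, so $[V,V]\subseteq V+wV$. Hence $P$ is an order.

For $a\in P^\#$ we have $\xi(w)a=\sum\kappa(v_k',a)v_k\in P$. Thus $\xi(w)P\subseteq\xi(w)P^\#\subseteq P$. This gives $\xi(w)\in\cO_p$, and $P^\#=P$ when $\xi(w)$ is a unit.
\end{proof}

Let $U\subset\PP^1$ be the complement of one or two points. A \emph{model} over $U$ is an $\cO(U)$-lattice $\fM\subseteq\fA$ whose localizations $\fM_p$, $p\in U$, are unimodular orders. As for any lattices over a Dedekind ring, the $\fM_p$ can be prescribed arbitrarily, provided almost all of them are the localizations of $\fL$. The fibers of a model are semisimple and almost all are isomorphic to $\g$. By rigidity all are, so Theorem \ref{forms} applies to models. We say that $r$ is \emph{defined on} $\fM$ if $P_p(r)\subseteq\fM_p$ for all $p\in U$. Equivalently, $s_w\in\fM\ot\fM$ for a coordinate $w$ finite on $U$.

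\begin{lemma}\label{punctures}
Let $\nu=\mathrm{id}$. Let $\xi\ne0$ be a regular vector field on $\PP^1$, and let $\Sigma$ be its set of zeros in $U$. The following two sets are in bijection:
\begin{enumerate}
\item $r$-matrices with symbol $\xi$ defined on $\g\ot\cO(U)$, modulo $\cO(U)$-linear automorphisms;
\item tuples $(r,(\fM_p)_{p\in\Sigma})$, where $r$ has symbol $\xi$ and $\fM_p\supseteq P_p(r)$ is a unimodular order, modulo $\Aut_K(\fA)$.
\end{enumerate}
In particular, the first set depends on $U$ only through $\Sigma$.
\end{lemma}
\begin{proof}
If $r$ is defined on a model $\fM$, then $\fM_p=P_p(r)$ for $p\in U\setminus\Sigma$, by Lemma \ref{orders} and maximality. So the tuples are the same as the pairs $(r,\fM)$ with $r$ defined on a model $\fM$ over $U$. By Theorem \ref{forms} and \eqref{split}, the group $\Aut_K(\fA)$ is transitive on models. The stabilizer of $\g\ot\cO(U)$ is its group of $\cO(U)$-linear automorphisms.
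\end{proof}

\begin{proof}[Proof of Theorem \ref{C} in affine type]
By Lemmas \ref{rmatrices} and \ref{orders}, the symbol is a regular vector field on $\PP^1$. So $\lambda$ is a polynomial of degree at most $2$. The case $\xi=0$ is the triangular one, and we assume $\xi\neq0$.

Let the type be twisted. If $\xi(0)\ne0$, the order $P_0(r)$ extends $\fL$ to a model over $\CC$. By Theorem \ref{forms} this contradicts \eqref{split}. So $\xi(0)=0$, and likewise $\xi(\infty)=0$. Thus $\chi$ is a scalar, which proves part 1.

Now let $\nu=\mathrm{id}$. Suppose $\xi$ has a double zero $p$. Choose a coordinate with $\xi=\partial_w$ if $p\in\{0,\infty\}$, and with $\xi=w^2\partial_w$ otherwise. The open sets $\CC^*$ and $\{w\ne\infty\}$ contain the same zeros of $\xi$. So Lemma \ref{punctures} gives (c).

In case (b) choose $w$ with $w(p_1)=0$ and $w(p_2)=\infty$, so that $\xi=cw\partial_w$. From now on the Kac--Moody notation refers to $\fL_w=\g[w,w^{-1}]$. Apply Lemma \ref{punctures} to $\PP^1\setminus\{p_1,p_2\}$, and then Lemma \ref{rmatrices}, Theorem \ref{main} and Remark \ref{regular} to $\fL_w$. This shows that every $r$-matrix with symbol $\xi$ is $\Aut_K(\fA)$-conjugate to some $cr_Q$, where $r_Q=r_0+t_Q$. An element of $\Aut_K(\fA)$ carrying $r_Q$ to $r_{Q'}$ preserves $\fL_w$, since $\fL_w=\bigcap_{p\ne p_1,p_2}P_p(r_Q)$ for every $Q$. By Proposition \ref{iso} it has the form $\vartheta\tau$ with $\vartheta(Q)=Q'$. Every such $\vartheta$ occurs, by Remark \ref{regular}. Hence (b) follows from Lemma \ref{punctures} for $U=\CC^*$ and the next claim.

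\emph{Claim.} The unimodular orders containing $P_{p_1}(r_Q)$ are the pairwise distinct orders $P^i=\cO_{p_1}\p_+^{I\setminus\{i\}}$ with $i\notin\Gamma_1$ special. The same holds at $p_2$, with $\p_-$ and $\Gamma_2$.

Put $R'=R_Q-1$. We have $\Psi(s_w)=[w,R']$, so $V_w=\im[w,R']\subseteq\im R'+w\im R'$. Conversely,
\[ R'=w^nR'w^{-n}-\sum_{k=0}^{n-1}w^k[w,R']w^{-k-1}, \]
and $R'w^{-n}$ kills any given vector for large $n$. Therefore $P_{p_1}(r_Q)=\cO_{p_1}\im R'$. By Lemma \ref{WQ}, $\im R'=\fN_+\add\fk\add\fN_-^{\Gamma_1}$, where $\fk=(\Psi(t_\h)-\frac12)\h$ is coisotropic in $\h$.

Every element of $\fA$ is moved into $\fL_w$ by a unit of $\cO_{p_1}$. So an $\cO_{p_1}$-submodule of $\fA$ is generated by its intersection with $\fL_w$. Let $P\supseteq\im R'$ be a unimodular order. By Lemma \ref{standard}, the proper subalgebra $P\cap\fL_w$ lies in $\p_+^{I\setminus\{i\}}$ for some $i\notin\Gamma_1$. Since $P^i$ is an order, maximality gives $P=P^i$. Conversely, $P^i\supseteq\im R'$ for all $i\notin\Gamma_1$.

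The space $P^i\cap\fL_w=\p_+^{I\setminus\{i\}}$ consists of the degrees with $\alpha_i$-coefficient at least $0$. In particular the $P^i$ are distinct. Since $B$ is the constant term of $\kappa$, we have $(P^i)^\#\cap\fL_w=w^{-1}\fU_+^{I\setminus\{i\}}$. This space consists of the degrees with $\alpha_i$-coefficient at least $1-n_i$. So $P^i$ is unimodular if and only if $n_i=1$. At $p_2$ the same argument applies with $w^{-1}$ and $R_Q$ in place of $w$ and $R'$.
\end{proof}

\begin{remark}
For $\g=\mathfrak{sl}(2,\CC)$ there are three quadruples and both vertices are special. A symbol with two distinct zeros therefore has $2$, $2$ or $3$ regular equivalence classes, according as $0$, $1$ or $2$ of its zeros lie in $\CC^*$.
\end{remark}

\section{Representation-theoretic proof of the main classification theorem}\label{proof}

We attach to a coisotropic subalgebra a vector in an integrable module, and show that it satisfies the equations of Theorem \ref{PK}. Of Section 4, this section uses only the definitions and Lemma \ref{WQ}.

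\subsection{The semi-infinite wedge representation}

The following construction is standard; compare \cite[Chapter 14]{Kac} and \cite{FGZ}. Choose a homogeneous basis $(x_n)_{n\in\ZZ}$ of $\fK$, ordered by height, with $x_n\in\fN_+$ exactly for $n>0$. Let $F$ have as a basis the monomials
\[ x_{n_1}\wedge x_{n_2}\wedge\cdots,\qquad n_1<n_2<\cdots,\quad n_{k+1}=n_k+1\text{ for }k\gg0 . \]
For $a\in\fK$ let $\varepsilon(a)$ be exterior multiplication by $a$, and let $\iota(a)$ be contraction with $B(a,-)$. Let $\fa$ be a subspace with $\fK_{\ge N}\subseteq\fa\subseteq\fK_{>-N}$. The common kernel of $\varepsilon(\fa)$ and $\iota(\fa^\perp)$ is a line $\CC v_\fa$, spanned by the wedge product of a basis of $\fa$. The vector $v_0=v_{\fN_+}$ generates $F$ under the $\varepsilon(a)$ and $\iota(a)$. So only scalars commute with all these operators.

\begin{lemma}\label{fock}
The space $F$ has a $\fK$-module structure such that
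\begin{equation}\label{clifford}
[x,\varepsilon(a)]=\varepsilon([x,a]),\qquad[x,\iota(a)]=\iota([x,a])\qquad(x,a\in\fK),
\end{equation}
and it is a direct sum of integrable modules $L(\Lambda)$.
\end{lemma}
\begin{proof}
Grade $F$ by the root lattice, with $v_0$ in degree $0$. All degrees are non-positive, and all components are finite-dimensional. Let a root vector $x$ act by the Leibniz rule; only finitely many terms are non-zero on each monomial. Let $h\in\h$ act in degree $\beta$ by $(\mu+\beta)(h)$, with $\mu\in\h^*$ to be chosen. These operators $\hat x$ satisfy \eqref{clifford}, so each $[\hat x,\hat y]-\widehat{[x,y]}$ is a scalar. The scalar vanishes unless $x,y$ are root vectors of opposite degrees. As the $h_i$ are linearly independent, we can choose $\mu$ with $[\hat e_i,\hat f_i]=\hat h_i$ for all $i$.

The Chevalley--Serre relations now hold. By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac} we obtain a $\fK$-module in the category $\cO$ satisfying \eqref{clifford}. The degree $-3\alpha_i$ does not occur in $F$, so $f_i^3v_0=0$. By \eqref{clifford}, $f_i$ is then locally nilpotent on $F$. Thus $F$ is integrable, and it is completely reducible by \cite[\S10.7]{Kac}.
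\end{proof}

\subsection{Conjugacy of coisotropic subalgebras}

\begin{proposition}\label{coisotropic}
Let $\fa\subseteq\fG$ be a subalgebra with $\fG_{\ge N}\subseteq\fa^\perp\subseteq\fa$ for some $N$. Then $\fa$ is $G$-conjugate to $\fN_+\add\fk\add\fN_-^\Gamma$, where $\fk\subseteq\h$ is coisotropic and $\Gamma$ is of finite type.
\end{proposition}
\begin{proof}
We have $\fG_{\ge N}\subseteq\fa\subseteq\fG_{>-N}$, so $\fa^{\perp\perp}=\fa$. In Steps 1--3 we conjugate $\fa$ so that
\begin{equation}\label{goal}
\fa\subseteq\p_+^S\ \text{ for some $S$ of finite type},\qquad \fa^\perp\subseteq\fB_+ .
\end{equation}
For this we may assume $\fG=\fK$, because taking preimages under $\fK'\to\fL$ commutes with taking orthogonal complements.

\emph{Step 1: for $v=v_\fa$, the tensor $v\ot v$ is an eigenvector of $\Omega$.} By \eqref{clifford}, the normalizer of $\fa$ preserves the line $\CC v$. In particular $[\fa,\fa]v=0$. Enlarge $N$ so that $\fK_{\ge N}v=0$, and put $M=\bigoplus_{|k|<N}\fK_k$. For $\varphi\in F^*$ define $y\in M$ by $B(y,x)=\varphi(xv)$ for all $x\in M$. Only the part of $\Omega$ in $M\ot M$ acts non-trivially on $v\ot v$, so
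\[ (1\ot\varphi)\,\Omega(v\ot v)=yv . \]
The equality $B(y,x)=\varphi(xv)$ also holds for $x\in\fK_{\ge N}$, hence for all $x\in\fa$. So $B([y,\fa],\fa)=B(y,[\fa,\fa])=0$, which gives $[y,\fa]\subseteq\fa^\perp\subseteq\fa$. Therefore $yv\in\CC v$. As $\varphi$ is arbitrary, $\Omega(v\ot v)\in v\ot F$. Being symmetric, this tensor is a multiple of $v\ot v$.

\emph{Step 2: the first inclusion in \eqref{goal}.} Let $v'\ne0$ be the component of $v$ in some summand $L(\Lambda)$ of $F$. Then $\fa$ preserves $\CC v'$, and the tensors $gv'\ot gv'$, $g\in G$, are eigenvectors of $\Omega$ with a common eigenvalue. The span of $Gv'$ is stable under the $e_i$, so it contains $v_\Lambda$. Hence some $gv'$ has a non-zero component of weight $\Lambda$. Looking at the weight $2\Lambda$, we see that the eigenvalue is $B(\Lambda,\Lambda)$. By Theorem \ref{PK} we may conjugate $\fa$ into the stabilizer of $\CC v_\Lambda$. This stabilizer contains $\fB_+$, so it equals some $\p_+^S$ by Lemma \ref{standard}.

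The space $J=\{a\in\fK\mid\varepsilon(a)v_\Lambda=0\}$ is $\p_+^S$-stable by \eqref{clifford}. Since $v_\Lambda$ is a non-zero finite sum of monomials, $\fK_{\ge n}\subseteq J\subseteq\fK_{>-n}$ for some $n$. If $S$ were not of finite type, there would be a real root $\alpha$ of height at least $n$ supported on $S$. Then $J\supseteq[\fK_{-\alpha},[\fK_{-\alpha},\fK_\alpha]]=\fK_{-\alpha}$, a contradiction.

\emph{Step 3: the second inclusion.} The image of $\fa^\perp$ in the reductive algebra $\p_+^S/\fU_+^S=\fS^S+\h$ is an isotropic subalgebra. On each simple factor of $\fS^S$ the form $B$ is a positive multiple of the Killing form. So the semisimple element of an $\mathfrak{sl}_2$-triple is never isotropic, and by Levi's theorem the image is solvable. The subgroup of $G$ generated by $\exp(\CC e_i)$ and $\exp(\CC f_i)$, $i\in S$, preserves $\p_+^S$ and $\fU_+^S$. It conjugates the image into the standard Borel subalgebra. This proves \eqref{goal}.

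\emph{Step 4.} From \eqref{goal} we get $\fa\supseteq\fN_+$. With $\fk=\fa\cap\h$ we then have $\fa^\perp\subseteq\fa\cap\fB_+=\fk\add\fN_+$. An element of $\h$ orthogonal to $\fk$ is thus orthogonal to $\fa^\perp$, so it lies in $\fk$. Now Lemma \ref{standard} applies, and $\Gamma\subseteq S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lagrangian}]
Let $\q_1,\q_2$ be the two projections of $W$. Since $W=W^\perp$, the intersections of $W$ with the two factors are $\q_1^\perp$ and $\q_2^\perp$. Hence $W/(\q_1^\perp\times\q_2^\perp)$ is the graph of an isometric isomorphism
\begin{equation}\label{cayley}
\theta\colon\q_1/\q_1^\perp\longrightarrow\q_2/\q_2^\perp .
\end{equation}
Proposition \ref{coisotropic} applies to $\q_1$, and its counterpart for the sign $-$ applies to $\q_2$. After conjugation by $G\times G$ we have
\begin{equation}\label{projections}
\q_1=\fN_+\add\fk_1\add\fN_-^{\Gamma_1},\qquad\q_2=\fN_+^{\Gamma_2}\add\fk_2\add\fN_-,
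\end{equation}
with $\fk_1,\fk_2$ coisotropic and $\Gamma_1,\Gamma_2$ of finite type. By Lemma \ref{standard}, $\theta$ restricts to an isomorphism $\fS^{\Gamma_1}\to\fS^{\Gamma_2}$. Its graph is a perfect subalgebra of $W$. Moreover, $[W,W]$ contains $[\q_1,\q_1^\perp]\times[\q_2,\q_2^\perp]$. By \eqref{stdform} we conclude that $E_\theta\subseteq[W,W]$ whenever \eqref{projections} holds.
\end{proof}

\subsection{Proof of the main classification theorem}

Let $t$ be a classical twist and $R=R_t$. We follow the pattern of \cite{BD1,BD2}, with Proposition \ref{coisotropic} in place of the conjugacy of Borel subalgebras.

\emph{Step 1: a pair of opposite Borel subalgebras.} By Section \ref{operators}, $R$ is annihilated by a non-zero polynomial. For large $k$ put
\[ \fa_+=\im(R-1)^k,\qquad\fa_-=\im R^k,\qquad\fm=\fa_+\cap\fa_- . \]
By \eqref{hom}, the images of an $R$-stable subalgebra under $R$ and $R-1$ are again $R$-stable subalgebras. So $\fa_\pm$ and $\fm$ are subalgebras. From $R^*=1-R$ we get $\fa_+^\perp=\ker R^k\supseteq\fG_{\ge N}$ and $\fa_-^\perp=\ker(R-1)^k\supseteq\fG_{\le-N}$. The decomposition into generalized eigenspaces gives
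\[ \fG=\fa_+^\perp\add\fm\add\fa_-^\perp,\qquad \fa_\pm=\fa_\pm^\perp\add\fm . \]
By Proposition \ref{coisotropic}, each $\fa_\pm$ is conjugate to a subalgebra $\fN_\pm\add\fk_\pm\add\fN_\mp^{S_\pm}$ with $S_\pm$ of finite type. By Lemma \ref{standard}, $\fS^{S_\pm}\cong[\fm,\fm]$.

The operators $R$ and $R-1$ are invertible on $\fm$. By \eqref{hom}, $R(R-1)^{-1}$ is an automorphism of $\fm$, and it fixes no non-zero vector. But every automorphism of a non-zero finite-dimensional semisimple Lie algebra fixes a non-zero vector \cite{BM}. Hence $S_\pm=\emptyset$.

By the Birkhoff decomposition we may conjugate $R$ so that $\fa_+\subseteq\mathsf w\fB_+$ and $\fa_-\subseteq\fB_-$. Then $\mathsf w\fN_+\cap\fN_-\subseteq\fa_+^\perp\cap\fa_-^\perp=0$, so $\mathsf w=1$. Thus
\begin{equation}\label{borels}
\fN_\pm\subseteq\fa_\pm^\perp\subseteq\fa_\pm\subseteq\fB_\pm .
\end{equation}
In particular $\fa_\pm\cap\h$ is coisotropic, and $[\fa_\pm,\fa_\pm]=\fN_\pm$ by Lemma \ref{standard}. We keep the notation $R=R_t$ for the conjugated operator.

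\emph{Step 2: the Cayley transform.} The projections of $W_t$ are $\q_1=\im(R-1)\supseteq\fa_+$ and $\q_2=\im R\supseteq\fa_-$. By Lemma \ref{standard} they have the form \eqref{projections}. The sets $\Gamma_1,\Gamma_2$ are of finite type because $\q_1\subseteq\fG_{>-N}$ and $\q_2\subseteq\fG_{<N}$ for large $N$. Hence $W_t\supseteq E_\theta$, where the isomorphism \eqref{cayley} sends the class of $(R-1)x$ to the class of $Rx$.

We have $(R-1)\fa_+=\fa_+$ and $R\fa_+\subseteq\fB_+\cap\q_2$. So $\theta$ maps the image of $\fa_+$ into the image of $\fB_+\cap\q_2$. Passing to derived algebras gives $\theta(\fN_+^{\Gamma_1})\subseteq\fN_+^{\Gamma_2}$. In the same way $\theta^{-1}(\fN_-^{\Gamma_2})\subseteq\fN_-^{\Gamma_1}$. Both inclusions are equalities by dimension, so $\theta\colon\fS^{\Gamma_1}\to\fS^{\Gamma_2}$ respects the triangular decompositions. Being an isometry, it satisfies
\[ \theta(e_i)=c_ie_{\gamma(i)},\qquad\theta(f_i)=c_i^{-1}f_{\gamma(i)},\qquad c_i\in\CC^*, \]
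for a bijection $\gamma\colon\Gamma_1\to\Gamma_2$ obeying condition 1.

\emph{Step 3: nilpotency.} Suppose $\gamma$ has a cycle. Then $\theta$ has an eigenvector $x\in\fN_+^{\Gamma_1}$ with eigenvalue $a\ne0$. From $(x,ax)\in W_t$ we get $(a-1)Rx=ax$. So $a\neq1$, and $x$ is an eigenvector of $R$ with non-zero eigenvalue. This contradicts the inclusion $\fN_+\subseteq\ker R^k$ from \eqref{borels}. Thus $\gamma$ satisfies condition 2.

We can therefore choose $\tau\in T$ with $\tau(\alpha_i)=c_i\tau(\alpha_{\gamma(i)})$ for all $i\in\Gamma_1$. Conjugation by $\tau$ turns $\theta$ into $\theta_\gamma$. By Lemma \ref{WQ}, the conjugated operator is $R_Q$ for a BD quadruple $Q$. This proves Theorem \ref{main}. \qed

\end{document}
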